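\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Int}{\operatorname{int}}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Braiding link cobordisms by changing their heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hughes showed that an oriented link cobordism in $S^3\times[0,1]$ can be isotoped until all of its regular levels are closed braids, and that a boundary which is already braided can be held fixed. We give a short proof of this theorem that uses no link diagrams, Reidemeister moves or Markov moves. We project the cobordism to $S^3$, where the pages around the braid axis foliate it, and replace its height by a sawtooth function that increases along the leaves. Each jump of the sawtooth is then removed by an explicit finger move across the axis.
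\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Alexander's theorem \cite{Alexander} says that every oriented link in $S^3$ is isotopic to a closed braid, and most uses of the braid group in knot theory start from it. It has several analogues for surfaces in 4-space. Rudolph \cite{Rudolph} proved one for orientable ribbon surfaces, while Viro and Kamada proved one for closed oriented surfaces (see \cite{Kamada}, and also \cite{Kolay}).

Hughes \cite{Hughes} extended these results to arbitrary link cobordisms. He calls a properly embedded oriented surface $W\subset S^3\times[0,1]$ a \emph{braided cobordism} if the height $t\colon W\to[0,1]$ is a Morse function whose regular level sets are all closed braids. Our purpose is to give a simpler proof of his main theorem:

\begin{theorem}[Hughes]
\label{thm:main}
Every smooth, oriented, properly embedded surface $W\subset S^3\times[0,1]$ is isotopic to a braided cobordism. When the two boundary links of $W$ are closed braids, there is such an isotopy rel $\partial W$.
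\end{theorem}

The difficulty lies in the second assertion, which has content even when $W$ is the trace of an isotopy. The only earlier proof we know of is the one in \cite{Hughes}. It first braids $W$ near its critical levels by Kamada's method, and then treats the remaining isotopies by refining Morton's proof of Markov's theorem \cite{Morton}. This requires threading the diagrams of a movie, transporting choices of overpasses, examining the moves of a diagram past the axis and each type of Reidemeister move, and converting Markov moves into critical points.

The proof given here never decomposes $W$ into a movie. Let $f\colon W\to S^3$ be the projection. The pages around the braid axis pull back under $f$ to a singular foliation of $W$, and $W$ is braided when $t$ increases along the leaves. We are free to change $t$, so long as we keep the order of the sheets where $f(W)$ crosses itself. Now any smooth function on an interval is uniformly close to a sawtooth, that is, a function which increases apart from finitely many jumps. Making this replacement along all the leaves braids $W$ outside finitely many arcs. We can choose these arcs so that nothing but embedded sheets lies between them and the axis, and a single local model then repairs all the jumps. The second assertion of Theorem~\ref{thm:main} is thus proved from general position and partitions of unity, with no theorem about braids. Alexander's theorem is used only to deduce the first assertion from the second.

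Several of the ingredients have been used before. The foliation is the braid foliation of Bennequin \cite{Bennequin} and of Birman and Menasco, who based a proof of Markov's theorem on it \cite{BirmanMenasco}. Hayden \cite[Section~3]{Hayden} considers such foliations for projections of surfaces in 4-space, and observes that a function increasing along the leaves has braided level sets. Our two finger moves are versions of those with which Ito and Kawamuro remove local extrema and closed leaves from an embedded surface \cite[Theorem~2.5 and Proposition~2.6]{ItoKawamuro}. Cutting all leaves short in order to obtain a Lyapunov function is an idea from Honda and Huang's work on convex hypersurfaces \cite{BCHH,EliashbergPancholi}. What we add is the sawtooth change of height and its extension over a finger. None of the results of these papers is assumed.

In Section~\ref{sec:projections} we describe braided cobordisms in terms of their projections to $S^3$, and record which changes of height are allowed. Theorem~\ref{thm:main} is proved in Section~\ref{sec:braiding}.

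\section{Cobordisms and their projections to 3-space}
\label{sec:projections}

\subsection{Closed braids and Lyapunov functions}
\label{sec:lyapunov}

Let $S^3$ be the unit sphere in $\mathbb{C}^2$, with coordinates $(w_1,w_2)$. The \emph{axis} is the circle $U=\{w_2=0\}$, and the \emph{pages} are the level sets of $\theta=\arg w_2$. A \emph{closed braid} is an oriented link in $S^3\setminus U$, possibly empty, along which $d\theta>0$. (If $\theta$ is merely strictly increasing on a boundary link, a small isotopy through such links makes $d\theta>0$. This isotopy can be carried out in a collar, so the convention loses nothing.)

We regard $W$ as an abstract compact oriented surface with an embedding
\[
(f,t)\colon W\longrightarrow S^3\times[0,1]
\]
transverse to the boundary. We will move it through such embeddings, which suffices by the isotopy extension theorem. Functions on $S^3$ are pulled back by $f$ without change of notation. As in \cite{Hughes}, the level curves of $t$, including the two boundary links, are oriented by vectors $e$ for which $(e,\nabla t)$ is a positive basis.

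A point of $W$ is \emph{singular} if it lies in $f^{-1}(U)$ or is a critical point of $\theta$. Fix a positive area form $\Omega$ on $W$, and define a vector field $X$ on the nonsingular points by
\[
d\theta\wedge du=(Xu)\,\Omega\qquad\text{for all functions } u.
\]
The orbits of $X$ are called \emph{leaves}. Since $X\theta=0$, each leaf is mapped into a page. At a regular point of $t$ we have $Xt>0$ exactly when $d\theta(e)>0$. In particular, the boundary links are closed braids exactly when every point of $\partial W$ is nonsingular and satisfies $Xt>0$.

Call a smooth function $\tau$ \emph{Lyapunov} on an open subset of $W$ if $X\tau>0$ at the nonsingular points of that subset, and its singular points are nondegenerate critical points of $\tau$. If $t$ is Lyapunov on all of $W$, then $t$ is Morse, and its regular levels miss the axis and satisfy $d\theta(e)>0$. Hence $W$ is then a braided cobordism.

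\subsection{Changing the height}

A \emph{pinch point} is a point of $W$ at which $df$ is not injective. A \emph{double point} is a point $x\in W$ such that $f(x)=f(y)$ for some $y\neq x$. The pinch points, double points and boundary points together form a compact set $Z$. We say that a function $\tau$ on $W$, not necessarily continuous, is \emph{admissible} if
\begin{itemize}
\item $\tau=t$ near $\partial W$ and near the pinch points,
\item $0<\tau<1$ on $\Int W$, and
\item $\tau(x)<\tau(y)$ whenever $f(x)=f(y)$ and $t(x)<t(y)$.
\end{itemize}
On a closed set disjoint from $Z$, an admissible function can therefore be given any new values in $(0,1)$ and will remain admissible.

\begin{lemma}
\label{lem:height}
\textup{(a)} If $\tau$ is smooth and admissible, then $(f,\tau)$ is an embedding which is isotopic to $(f,t)$ rel $\partial W$.

\textup{(b)} Let $K\subset\Int W$ be a compact set containing no pinch points. There is an $\eta>0$ such that every function $\tau$ with $\tau=t$ outside $K$ and $|\tau-t|<\eta$ is admissible.
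\end{lemma}

\begin{proof}
A smooth admissible function, paired with $f$, gives a proper injective immersion. The functions $(1-s)t+s\tau$ with $0\le s\le1$ are all admissible, which proves (a).

For (b), consider the pairs $(x,y)\in K\times W$ with $x\ne y$ and $f(x)=f(y)$. They form a compact set, because $f$ is locally injective near $K$. So $|t(x)-t(y)|$ has a positive lower bound on them, as do $t$ and $1-t$ on $K$. Take $\eta$ less than half of each of these bounds.
\end{proof}

\subsection{Rays, fans and cuts}

Suppose that $f$ is transverse to $U$. Stereographic projection from a point of $U\setminus f(W)$ places $f(W)$ in $\R^3$, with cylindrical coordinates $(r,\theta,z)$. Let $\Sigma\subset W$ be the compact set consisting of $Z$, the singular points, and the zeros of $Xz$.

A \emph{ray} is a horizontal half-line $\{z=z_0,\ \theta=c\}$, including its initial point on the axis. A \emph{fan} is a union of rays
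\[
F=\{z=z_0,\ \theta\in J\},
\]
where $J$ is a closed interval of length less than $1$. The common initial point of these rays is the \emph{apex} of $F$. A ray or fan is \emph{clear} if it misses $f(\Sigma)$, which is an open condition.

If $F$ is clear, then $(\theta,z)$ are local coordinates on $W$ at each point of the compact set $f^{-1}(F)$. Hence $\theta\colon f^{-1}(F)\to J$ is a finite covering. Its components are arcs transverse to the leaves, which we call the \emph{cuts} of $F$. They contain no double points, so their images are disjoint and are ordered by distance from the apex.

We say that a function $\tau$ \emph{jumps} along a cut $\delta$ of $F$ if there are smooth functions $\tau_+$ and $\tau_-$ near $\delta$, with $0<\tau_\pm<1$ and $X\tau_\pm>0$, such that
\[
\tau=\tau_\pm\ \text{ where } \pm(z-z_0)>0,\qquad\qquad \tau_+=\tau_-\ \text{ where } \theta\notin J.
\]

\section{Braiding a cobordism rel boundary}
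\label{sec:braiding}

Assume from now on that the boundary links of $W$ are closed braids. We make the height Lyapunov in three stages: near finitely many special points, then outside finitely many cuts, and finally everywhere.

\subsection{Braiding around the special points}

\begin{lemma}
\label{lem:prepare}
After an isotopy rel $\partial W$, the map $f$ is transverse to $U$ and
\begin{enumerate}
\item $t$ is Lyapunov near the singular points, the pinch points and $\partial W$;
\item on each leaf, the points mapped into clear rays are dense.
\end{enumerate}
\end{lemma}

\begin{proof}
We already have $Xt>0$ near $\partial W$. All perturbations below fix $\partial W$, and are small enough to preserve what has been arranged before.

\emph{Pinch points.} By general position, $f$ is transverse to $U$ and has finitely many pinch points, whose images are distinct and lie off $U\cup f(\partial W)$. At a pinch point $p$ we have $dt\ne0$ and $df(e)\ne0$, since $(f,t)$ is an immersion. Compose $f$ with an isotopy of $\R^3$ which rotates a small ball about $f(p)$ until $df(e)$ points in the direction of increasing $\theta$. Then $p$ is nonsingular, and $Xt>0$ at $p$.

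\emph{Extrema of $\theta$.} Perturb $W$ so that $t$ and $\theta$ are Morse. Let $p$ be a local maximum of $\theta$ (for a minimum, reverse the sign of $\theta$). As $p$ is singular, it is neither a pinch point nor a boundary point, so $f$ embeds a small disk $D$ around it. Let $B$ be a round ball centered on the axis and disjoint from $f(W)$. Join $f(p)$ to $\partial B$ by an embedded arc $\gamma$ in the complement of $U\cup\Int B$, along which $d\theta>0$ and $\theta$ increases by less than $1$. Then $\gamma$ meets $f(D)$ only at $f(p)$. By general position, it also meets the finite graph $f(t^{-1}(t(p)))$ only at $f(p)$.

Push a thin finger out of $f(D)$ along $\gamma$, and inflate its tip until it fills $B$. In doing so, move only a much smaller disk around $p$, and keep $t$ fixed. The compact sets $(\gamma\cup B)\times\{t(p)\}$ and $W\setminus\Int D$ are disjoint in $S^3\times[0,1]$, so for a thin enough finger this is an isotopy of $W$.

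The finger consists of a tube, a flared end, and $\partial B$ minus a small disk. Take the tube to be swept out by small circles, one in each page, which continue the level circles of $\theta$ on $D$. Then $\theta$ has no critical points on the tube, and it has none on $\partial B\setminus U$. For the flare, use spherical coordinates about the center of $B$, in which $\theta$ is linear and $\partial B$ is a plane. We may suppose that $\gamma$ ends in a straight segment which, after a linear change of coordinates, is perpendicular to this plane. Let the tube end in a round cylinder about the segment, and join the cylinder to the plane by a surface of revolution whose interior has negative curvature. Any critical point of a linear function on a negatively curved surface is a nondegenerate saddle. We have thus removed an extremum without creating extrema or pinch points. By repeating this, we arrange that all critical points of $\theta$ are saddles.

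\emph{Clear rays.} By the multijet transversality theorem \cite[Chapter~II, Section~4]{GG}, a condition of codimension greater than $2k$ on the jets of $f$ at $k$ distinct interior points is generically never satisfied. The condition $Xz=X^2z=X^3z=0$ has codimension 3. The condition that two points have the same image, and that the images of their leaves have the same tangent line and curvature vector there, has codimension 5. After a perturbation, therefore, the zeros of $Xz$ on a leaf are isolated, and so are the pairs of points at which the images of the leaves in a given page meet. Here we disregard the singular, pinch and boundary points, of which only finitely many lie over each page.

It follows that $f(\Sigma)$ meets the closure of each page in a countable set, so all but countably many rays of that page are clear. Since $z$ is not constant on any arc of a leaf, (2) follows.

\emph{Singular points.} Near a saddle $p$ of $\theta$, choose an oriented complex coordinate $\zeta$ with $\theta=\theta(p)+\operatorname{Re}\zeta^2$, and let $u=\operatorname{Im}\zeta^2$. Near a point $p\in f^{-1}(U)$, the functions $(r,\theta)$ are polar coordinates on $W$, and we let $u=\pm r^2$ with the sign for which $Xu>0$. In both cases $t(p)+u$ is Lyapunov near $p$. Splice it into $t$ by a cutoff function supported in a small disk around $p$. The change in $t$ tends uniformly to zero as the disk shrinks, so it is realized by an isotopy, by Lemma~\ref{lem:height}. This gives (1) and leaves $f$ unchanged.
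\end{proof}

\subsection{Braiding away from the cuts}

We now construct the sawtooth. The idea is to add to $t$ a large multiple of the time since a leaf last crossed a cut, and to keep this time small by using many cuts.

\begin{lemma}
\label{lem:sawtooth}
Let $W$ be as in Lemma~\ref{lem:prepare}. There are finitely many disjoint clear fans, and an admissible function $\tau$, such that $\tau$ is smooth and Lyapunov outside the cuts of these fans and jumps along each cut.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prepare}(1), the set $\{Xt\le0\}$ is compact. Choose a smooth function $\beta\colon W\to[0,1]$ which equals $1$ on this set, and whose support $K$ contains no singular, pinch or boundary points. Choose $M>0$ with $Xt+M\beta>0$ on $K$. With $\eta$ as in Lemma~\ref{lem:height}(b), choose $\varepsilon>0$ so that
\begin{equation}
\label{eq:epsilon}
M\varepsilon<\eta\qquad\text{and}\qquad M\varepsilon\,|X\beta|<Xt+M\beta\ \text{ on } K.
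\end{equation}

Fix an angle $c$. By Lemma~\ref{lem:prepare}(2), each point of $K\cap\theta^{-1}(c)$ reaches a clear ray after flowing backwards along $X$ for some time in $(0,\varepsilon)$. As $Xz\ne0$ there, all nearby points of $W$ likewise reach a narrow clear fan around this ray, and they still do so if the fan is raised or lowered slightly. By compactness there are a closed interval $J$ around $c$, and a finite family of clear fans over $J$, such that every point of $K\cap\theta^{-1}(J)$ reaches one of their cuts in backward time in $(0,\varepsilon)$. Cover the circle by the interiors of finitely many such intervals $J_k$, each with its family of fans. Move the fans slightly so that they all lie in different horizontal planes. They are then disjoint.

For $x$ near $K\cap\theta^{-1}(\Int J_k)$, let $\ell_k(x)\in(0,\varepsilon)$ be the least positive backward time in which $x$ reaches a cut of the $k$th family. Away from these cuts $\ell_k$ is smooth, by transversality, and $X\ell_k=1$. From either side of a cut it extends smoothly across the cut, still with $X\ell_k=1$ and $|\ell_k|<\varepsilon$. Take a partition of unity $\{\chi_k\}$ on the circle, with $\chi_k$ supported in $\Int J_k$, and set
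\[
\ell=\sum_k\chi_k(\theta)\,\ell_k,\qquad\qquad \tau=t+M\beta\ell,
\]
where $\tau=t$ outside $K$. Near $K$ we have $|\ell|<\varepsilon$, and also $X\ell=1$ because $X\theta=0$. By \eqref{eq:epsilon}, the function $\tau$ is admissible, and on $K$ minus the cuts
\[
X\tau=Xt+M\beta+M\ell\,X\beta>0.
\]
Outside $K$, the function $\tau=t$ is already Lyapunov.

Near a cut of the $k$th family, only the term containing $\chi_k\ell_k$ fails to be smooth. Substituting the two extensions of $\ell_k$ gives functions $\tau_\pm$, to which the same estimates apply. They agree where $\theta\notin J_k$, since $\chi_k$ vanishes there.
\end{proof}

\subsection{Braiding around a cut}

To repair a jump we join $f(W)$, by a neck surrounding the fan, to a small sphere around the apex. The leaves arriving at the cut will then end at one pole of the sphere, and those leaving it will start at the other pole.

\begin{lemma}
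\label{lem:finger}
Suppose that $\tau$ and a collection of fans satisfy the conclusion of Lemma~\ref{lem:sawtooth}, and that there is at least one cut. After an isotopy of $(f,t)$ rel $\partial W$ and a change of $\tau$, the same conclusion holds with one cut fewer.
\end{lemma}

\begin{proof}
Choose a fan $F$ which has a cut, and let $\delta$ be the cut nearest its apex. Reversing the coordinate $z$ if necessary, assume that $Xz>0$ on $\delta$. Use spherical coordinates $(\rho,\theta,\phi)$ about the apex, where $\phi$ is the latitude, and shift $\theta$ so that $F=\{\phi=0,\ |\theta|\le a_0\}$. As $F$ is clear, $\delta$ has a closed disk neighborhood $D$, disjoint from $\Sigma$ and from the other cuts, which $f$ embeds as a graph $\rho=g(\theta,\phi)$. For small $D$, the functions $(\theta,\phi)$ are oriented coordinates on $D$, and $\tau_\pm(\theta,\phi)$ are defined on $D$ with $\partial_\phi\tau_\pm>0$.

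\emph{The finger.} Choose $a$ slightly greater than $a_0$, and small $b,v_0,\rho_0>0$, so that
\[
E=\{(\theta/a)^2+(\phi/b)^2\le\cosh^2v_0\}\subset\Int D
\]
is a thin ellipse around $\delta$. Since $\delta$ is the nearest cut, we can arrange that the ball $\{\rho\le\rho_0\}$ and the solid cone $\{(\theta,\phi)\in E,\ \rho<g\}$ miss $f(W)$ and the other fans. Let $\lambda$ be a smooth odd function with $\lambda'>0$ on $(-v_0,v_0)$ and $\lambda=1$ on $[v_0,\infty)$. The \emph{neck} is the embedded annulus
\begin{equation}
\label{eq:neck}
\begin{gathered}
\theta=a\cosh v\cos\alpha,\qquad \phi=b\cosh v\sin\alpha,\\
\rho=\frac{1+\lambda(v)}{2}\,g(\theta,\phi)+\frac{1-\lambda(v)}{2}\,\rho_0,
\end{gathered}
\end{equation}
where $|v|\le v_0$ and $\alpha\in\R/2\pi\mathbb{Z}$. For $v>v_0$ these formulas continue it smoothly into $f(D\setminus E)$. For $v<-v_0$ they continue it into the punctured sphere
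\[
S=\{\rho=\rho_0,\ (\theta,\phi)\notin\Int E\}.
\]

Replace $f(E)$ by the union of the neck and $S$. The old and new disks together bound a ball, namely $\{\rho\le\rho_0\}$ together with the inside of the neck, which meets $f(W)$ only in $f(E)$. So the replacement is made by an isotopy of $\R^3$ which fixes $f(W\setminus\Int D)$. Keeping $t$ fixed, we obtain an isotopy of $W$ rel $\partial W$ that changes neither $Z$ nor the meaning of admissibility. Because $a>a_0$, the new disk misses $F$. Thus the fans are still clear, and $\delta$ is no longer a cut. It remains to extend $\tau$ over the new disk as a Lyapunov function with values in $(0,1)$. The result will be admissible, since $D$ misses $Z$.

\emph{The height on the neck.} We have $d\theta\wedge d\phi=ab\sinh v\cosh v\,dv\wedge d\alpha$. Comparing with $D$ at $v=v_0$ shows that $(v,\alpha)$ are oriented coordinates. Put $\psi=\lambda(v)\phi$, and define
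\[
\tau=\tau_\pm(\theta,\psi)\qquad\text{on the half of the neck where } \pm\phi\ge0.
\]
The two halves meet where $|\theta|\ge a>a_0$, and $\tau_+=\tau_-$ near there. Hence $\tau$ is smooth, and for $v\geq v_0$ the formula gives the old $\tau$. Moreover $d\theta\wedge d\tau=(\partial_\phi\tau_\pm)\,d\theta\wedge d\psi$, and by \eqref{eq:neck}
\[
d\theta\wedge d\psi=ab\cosh v\,\bigl(\lambda(v)\sinh v+\lambda'(v)\cosh v\,\sin^2\alpha\bigr)\,dv\wedge d\alpha.
\]
This is positive except where $v=0$ and $\alpha\in\{0,\pi\}$, that is, at the two critical points of $\theta$ on the neck. Near $v=\alpha=0$ we have, to second order,
\[
\theta=a+\tfrac a2(v^2-\alpha^2),\qquad \psi=b\lambda'(0)\,v\alpha.
\]
So $\tau$ has a critical point there, with quadratic part $c_1(v^2-\alpha^2)+c_2v\alpha$, where $c_2=b\lambda'(0)\,\partial_\phi\tau_\pm\ne0$. This form is nondegenerate. The same computation, with signs changed, applies at $\alpha=\pi$.

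\emph{The height on the sphere.} The singular points of $S$ are its poles, and its leaves are the arcs of meridians, directed by decreasing $\phi$. Near $\partial S$, the formula above gives $\tau=\tau_\pm(\theta,-\phi)$. Near the north and south poles, respectively, put
\[
\tau=\mu+\cos^2\phi\qquad\text{and}\qquad\tau=1-\mu-\cos^2\phi,
\]
where $\mu>0$ is so small that $\mu<\tau<1-\mu$ on $\partial S$. All of these prescriptions are Lyapunov. A meridian meets $E$ in a connected set, if at all, so each of its arcs in $S\setminus\partial S$ starts at the north pole or ends at the south pole. The prescribed value at the start of such an arc is therefore less than the one at its end.

Hence, for any one meridian, there is a smooth function on $S$ which is as prescribed near $\partial S$ and the poles, and has positive $X$-derivative along that meridian. It then has positive $X$-derivative along nearby meridians too. Patch finitely many such functions by a partition of unity in $\theta$. Since $X\theta=0$, the result is Lyapunov on $S$, and by monotonicity its values lie in $[\mu,1-\mu]$.
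\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the boundary links are closed braids. Apply Lemmas~\ref{lem:prepare} and~\ref{lem:sawtooth}, and then apply Lemma~\ref{lem:finger} until no cuts remain. Now $\tau$ is smooth, admissible and Lyapunov on all of $W$. By Lemma~\ref{lem:height}(a), $W$ is isotopic rel $\partial W$ to the image of $(f,\tau)$, which is a braided cobordism by Section~\ref{sec:lyapunov}. If desired, its critical values can be made distinct by adding to $\tau$ small multiples of cutoff functions that are constant near the critical points.

For an arbitrary $W$, Alexander's theorem gives isotopies of $S^3\times\{0\}$ and $S^3\times\{1\}$ which carry the boundary links to closed braids. Extend them over disjoint collars, and apply the case just proved.
\end{proof}

\begin{remark}
Each use of Lemma~\ref{lem:finger} gives the height one new minimum, one new maximum and two new saddles, so the construction does not preserve ribbon position. As explained at the end of \cite{Hughes}, using observations of Morton and Rudolph, no procedure that fixes the boundary can always do so.
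\end{remark}

\end{document}
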